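# Functional and quenched limit theorems for Lévy flights and Lévy walks in a medium with infinite mean spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stivanello, Bet, Bianchi, Lenci and Magnanini proved that a driftless α-stable flight on a renewal medium with infinite mean spacing converges in finite-dimensional distributions to a composition $Z\circ W$ of stable processes. We prove a functional limit theorem with a sharp threshold: convergence holds in Skorokhod's $J_1$ topology if and only if $\alpha\le1$. For $\alpha>1$ the limit is not càdlàg, but convergence still holds in the $J_2$ distance. We also prove quenched results. For almost every medium no normalisation gives a nondegenerate limit, yet the quenched laws converge in distribution and obey an almost sure logarithmic limit theorem. Finally, we find the scaling limit of the associated unit-speed walk for all $\alpha\ne1$. For $\alpha=2$ this corrects the previously published limit of the Lévy–Lorentz gas.

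## 1. Introduction

### 1.1 The model

Let $(\zeta_k)_{k\in\mathbb Z}$ be i.i.d. positive variables, with $\mathbb P(\zeta_1>x)$ regularly varying of index $-\beta$, where $\beta\in(0,1)$. The *medium* is defined by $\omega_0=0$ and $\omega_k-\omega_{k-1}=\zeta_k$.

Let $S_n=\xi_1+\dots+\xi_n$ be an independent random walk on $\mathbb Z$. Assume that $S_n/a_n\Rightarrow W(1)$, where $W$ is a non-deterministic strictly α-stable Lévy process, $\alpha\in(0,2]$. Then $a_n$ is regularly varying of index $1/\alpha$, and $\mathbb E\xi_1=0$ if $\alpha>1$. We assume that the support of $\xi_1$ generates $\mathbb Z$. This loses nothing: if it generates $d\mathbb Z$, replace $S$ by $S/d$ and $\omega_k$ by $\omega_{dk}$.

The *flight* is $Y_n=\omega_{S_n}$. The *walk* $X$ visits $Y_0,Y_1,\dots$ in order, moving at unit speed. When $S$ is the simple symmetric random walk, $X$ is the Lévy–Lorentz gas.

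Choose $b_n$ with $a_n\mathbb P(\zeta_1>b_n)\to1$, and put
$$Z^n(x)=\frac{\omega_{\lfloor a_nx\rfloor}}{b_n},\qquad W^n(t)=\frac{S_{\lfloor nt\rfloor}}{a_n},\qquad Y^n(t)=Z^n(W^n(t))=\frac{Y_{\lfloor nt\rfloor}}{b_n}.$$
It is classical that $(Z^n,W^n)\Rightarrow(Z,W)$ in the product of the $J_1$ topologies [16]. Here $Z$ is a two-sided càdlàg β-stable subordinator, independent of $W$, with $Z(0)=0$ and jump intensity $dx\,\beta y^{-\beta-1}dy$.

For the walk, let $r_n=n/a_n$ if $\alpha>1$ and $r_n=1$ if $\alpha<1$. The rescaled walk and its *clock* are
$$X^n(u)=\frac{X(r_nb_nu)}{b_n},\qquad A^n(t)=\frac1{r_n}\sum_{i=1}^{\lfloor nt\rfloor}\Big|Y^n\big(\tfrac in\big)-Y^n\big(\tfrac{i-1}n\big)\Big|.\tag{1}$$
Thus $X^n$ moves at speed $r_n$, and $X^n(A^n(t))=Y^n(t)$.

### 1.2 Previous results

To my knowledge, the best results in this regime are the following. Both limit theorems assume normal domains of attraction, so that $a_n=n^{1/\alpha}$ and $b_n=cn^{1/(\alpha\beta)}$.

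* **The flight.** Stivanello, Bet, Bianchi, Lenci and Magnanini [15, Theorem 2.1] proved annealed convergence of the finite-dimensional distributions of $Y^n$ to those of $Z\circ W$, for $\alpha\in(0,1)\cup(1,2)$. For $\alpha=2$ see [5, 13]. Both [15] and Lenci's survey [13] state that the limit fails to be càdlàg with positive probability. The survey therefore calls this result "morally the best one can do".

* **The walk.** Bianchi, Lenci and Pène [5] assumed $\mathbb E|\xi_1|^\gamma<\infty$ for some $\gamma>2/\beta$, so $\alpha=2$. They proved convergence of the clock and stated a finite-dimensional limit theorem for $X$, which we discuss after Theorem 2.

* **Quenched results.** These are known for media with finite mean spacing [4, 9, 17]. The survey [13] calls their absence for infinite mean "the main shortcoming" of the theory.

### 1.3 New results

Fix $T>0$. For bounded functions $f,g$ on $[0,T)$, the $J_2$ distance of [15] is
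$$d_{J_2}(f,g)=\inf_\lambda\max\{\|\lambda-\mathrm{id}\|_\infty,\ \|f\circ\lambda-g\|_\infty\},$$
where $\lambda$ ranges over the bijections of $[0,T)$. This pseudometric does not require $f$ or $g$ to be càdlàg. Let $\Gamma(f)$ be the closure of $\{(t,f(t)):0\le t<T\}$. It belongs to the space $\mathcal K$ of nonempty compact subsets of $\mathbb R^2$, with the Hausdorff metric $d_H$ of the maximum norm.

**Theorem 1 (the flight).**

(a) If $\alpha\le1$, then $Z\circ W$ is almost surely càdlàg, and $Y^n\Rightarrow Z\circ W$ in $(D[0,\infty),J_1)$.

(b) For every $\alpha\in(0,2]$ there is a coupling under which, almost surely,
$$d_{J_2}(Y^n,Z\circ W)\to0,\qquad \Gamma(Y^n)\to\Gamma(Z\circ W),\qquad Y^n\to Z\circ W\ \text{ in }L^p[0,T]\text{ for all }p<\infty.$$
Under this coupling, $Y^n(t)\to Z(W(t))$ almost surely for each fixed $t$.

(c) If $\alpha>1$, then almost surely $Z\circ W$ is not Lebesgue-a.e. equal to a càdlàg function on $[0,T]$. No subsequence of $(Y^n)$ converges in law in $D[0,T]$ for any of the topologies $J_1,J_2,M_1,M_2$.

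So the obstruction described in [13, 15] is present only for $\alpha>1$.

Write $\Delta z(x)=z(x)-z(x-)$. For $\alpha>1$, let $L(t,x)$ be the local time of $W$, and let $m=\mathbb E|\xi_1|$.

**Theorem 2 (the walk).**

(a) Let $\alpha\in(1,2]$. Put $A(t)=m\int L(t,x)\,dZ(x)$ and $V=W\circ A^{-1}$. Then $(Z^n,W^n,A^n)\Rightarrow(Z,W,A)$. The finite-dimensional distributions of $(X^n(u))_{u>0}$ converge to those of
$$\mathcal X(u)=Z(V(u)-)+U_u\,\Delta Z(V(u)).$$
Here the $U_u$ are i.i.d. uniform on $[0,1]$ and independent of $(Z,W)$, and $Z(V(u)-)$ is the left limit of $Z$ at $V(u)$. For every $u>0$, $\Delta Z(V(u))>0$ almost surely.

(b) Let $\alpha<1$. Then $A(t)=\sum_{s\le t}|\Delta(Z\circ W)(s)|$ is almost surely finite, and $X^n\Rightarrow\mathcal X$ in $C[0,\infty)$. Here $\mathcal X$ moves linearly from $(Z\circ W)(t-)$ to $(Z\circ W)(t)$ during each interval $[A(t-),A(t)]$.

In normal domains of attraction, $X(t)$ therefore has order $t^{1/(1+\beta(\alpha-1))}$ for $\alpha>1$, and order $t$ for $\alpha<1$. We do not treat the walk at $\alpha=1$. The process $V$ is the Fontes–Isopi–Newman diffusion [10] when $\alpha=2$, and its stable analogue [1] otherwise.

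**Relation to [5].** Theorem 2.1 of [5] states that, for $\alpha=2$, the limit is $Z(V(u))$, with $Z$ taken left-continuous on the negative half-line. Its proof asserts that $Z$ is almost surely continuous at $V(u)$. However, $V(u)$ depends on $Z$, and it is almost surely a jump point of $Z$. The limit stated there is the outer endpoint of the gap containing $\mathcal X(u)$. Its absolute value is almost surely strictly larger than $|\mathcal X(u)|$, so the two laws differ. The scaling exponent, the clock limit and Theorem 2.2 of [5] are unaffected.

For the quenched results, let $\mathcal M$ be the space of nondecreasing càdlàg functions $z:\mathbb R\to\mathbb R$ with $z(0)=0$, with the $J_1$ topology. Let $\mathcal M_0$ consist of those that are continuous at $0$.

For $\alpha\le1$, let $Q_n^\omega$ be the law of $Y^n$ given $\omega$, on $(D[0,T],J_1)$. For $\alpha>1$, let it be the law of $(\Gamma(Y^n),Y^n)$ given $\omega$, on $\mathcal K\times L^1[0,T]$. For $z\in\mathcal M_0$, let $Q^z$ be the corresponding law for $z\circ W$.

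**Theorem 3 (quenched behaviour).**

(a) The random measures $Q_n^\omega$ converge in distribution to $Q^Z$.

Moreover, the following hold for almost every $\omega$.

(b) The measures $\frac1{\log N}\sum_{n\le N}\frac1n\,\delta_{Q_n^\omega}$ converge weakly to the law of $Q^Z$.

(c) Every $Q^z$ with $z\in\mathcal M_0$ is a subsequential limit of $(Q_n^\omega)$.

(d) There are no sequences $c_n(\omega)\in\mathbb R$ and $d_n(\omega)>0$ for which the law of $(Y_n-c_n)/d_n$ given $\omega$ converges to a nondegenerate probability law.

For $\alpha>1$ and fixed $0<u_1<\dots<u_q$, parts (a) and (b) also hold for the law of $(X^n(u_j))_{j\le q}$ given $\omega$. In that case $Q^Z$ is replaced by the law of $(\mathcal X(u_j))_{j\le q}$ given $Z$.

### 1.4 Conventions

Most of the work is done for deterministic media. A *medium at scale $n$* is a function $z_n\in\mathcal M$ that is constant on each interval $[k/a_n,(k+1)/a_n)$ and has a jump $g_n(k)>0$ at each $k/a_n$. Given such a medium, set $Y^n=z_n\circ W^n$, define $A^n$ by (1), and let $X^n$ be the interpolation at speed $r_n$. In statements about deterministic media, $n$ may tend to infinity along any sequence.

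By Skorokhod representation, we realise $W^n\to W$ almost surely on one probability space and $Z^n\to Z$ almost surely on another. The *product coupling* is the product of these spaces. We continue to write $S_i$ for $a_nW^n(i/n)$.

We use Karamata's theorem and Potter's bounds [6], and the following immediate property of the $J_1$ topology:
$$\text{if }f_n\to f\text{ in }J_1\text{ and }t_n\to t,\text{ then every limit point of }f_n(t_n)\text{ is }f(t-)\text{ or }f(t).\tag{2}$$
The set of jump points of $z$ is denoted by $\operatorname{Disc}(z)$.

## 2. The flight

For $w\in D[0,T]$, set $w(0-)=w(0)$. Call a level $x$ *good* for $w$ if the set of times $t$ with $x\in\{w(t-),w(t)\}$ is Lebesgue-null, and every such $t$ has these three properties:

* $0<t<T$;
* $w$ is continuous at $t$;
* $w$ takes values both above and below $x$ in every neighbourhood of $t$.

Call a bounded function $f$ on $[0,T)$ *thick* if, for every open set $B$ meeting its graph, the set $\{t:(t,f(t))\in B\}$ contains a nondegenerate interval. Càdlàg functions are thick.

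**Lemma 2.1.** Let $z_n\to z$ in $\mathcal M$ and $w_n\to w$ in $(D[0,T],J_1)$, with $w$ continuous at $T$. Put $f_n=z_n\circ w_n$ and $f=z\circ w$.

(a) Suppose that the closure of $w([0,T])$ misses $\operatorname{Disc}(z)$. Then $f$ is càdlàg. If $\lambda_n$ are time changes with $w_n\circ\lambda_n\to w$ uniformly, then $f_n\circ\lambda_n\to f$ uniformly. In particular $f_n\to f$ in $J_1$.

(b) Suppose that every point of $\operatorname{Disc}(z)$ is good for $w$. Then $f$ is thick, $\Gamma(f_n)\to\Gamma(f)$, and $f_n\to f$ in $L^p$ for all $p<\infty$.

*Proof.* (a) The function $f$ is càdlàg because $z$ is continuous at every $w(t)$ and $w(t-)$. Let $(t_n)$ be any sequence in $[0,T]$. Along any subsequence on which $w(t_n)\to x$, we also have $w_n(\lambda_n(t_n))\to x$, and $z$ is continuous at $x$. By (2), both $f(t_n)$ and $f_n(\lambda_n(t_n))$ tend to $z(x)$. This proves uniform convergence.

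(b) The $f_n$ are uniformly bounded. Let $I$ be the set of continuity points $t\in(0,T)$ of $w$ with $w(t)\notin\operatorname{Disc}(z)$. It has full measure, and $f_n\to f$ on $I$ by (2). This gives convergence in $L^p$.

Define
$$\Gamma^*=\big\{(t,y):0\le t\le T,\ y\in\{z(x-),z(x)\}\text{ for some }x\in\{w(t-),w(t)\}\big\}.$$
Applying (2) twice shows that every limit point of a sequence $(t_n,f_n(t_n))$ lies in $\Gamma^*$. In the same way, $\Gamma(f)\subset\Gamma^*$.

Conversely, take $(t,y)\in\Gamma^*$, with its associated $x$, and an open set $B\ni(t,y)$. We claim that the graph of $f$ over some interval lies in $B$.

If $x\notin\operatorname{Disc}(z)$, take a short interval on the appropriate side of $t$. If $x\in\operatorname{Disc}(z)$, goodness and right-continuity give intervals arbitrarily close to $t$ on which $w>x$, and others on which $w<x$. Since $w$ is continuous at $t$, the function $f$ is arbitrarily close to $z(x)$ on the former and to $z(x-)$ on the latter. This proves the claim.

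Hence $f$ is thick, $\Gamma(f)=\Gamma^*$, and the graph of $f$ over $I$ is dense in $\Gamma(f)$. Fix $\varepsilon>0$. By the statement about limit points, $\Gamma(f_n)$ eventually lies within $\varepsilon$ of $\Gamma(f)$. Choose a finite $\varepsilon$-net of $\Gamma(f)$ from the graph over $I$. Pointwise convergence on $I$ then shows that $\Gamma(f)$ eventually lies within $2\varepsilon$ of $\Gamma(f_n)$. ∎

For thick $f$, the set $\Gamma(f)$ is the closure of the graph over the rationals. The random compact sets we use are therefore measurable.

The link between $J_2$ and the Hausdorff metric is classical for càdlàg functions [16, §11.5]. We need it for thick functions.

**Lemma 2.2.** If $f$ and $g$ are thick, then $d_{J_2}(f,g)\le d_H(\Gamma(f),\Gamma(g))$.

*Proof.* Take $\varepsilon>d_H(\Gamma(f),\Gamma(g))$ and $\delta>0$. Partition the graph of $f$ into finitely many nonempty sets of diameter less than $\delta$. For each piece, thickness gives an interval over which every point of the graph of $g$ is within $\varepsilon+\delta$ of every point of the piece. Shrink these intervals to make them disjoint.

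By cardinality, there is now an injection from the graph of $f$ into that of $g$ which moves each point by at most $\varepsilon+\delta$. By symmetry there is such an injection in the other direction. The Cantor–Schröder–Bernstein construction gives a bijection that agrees at each point with the first injection or with the inverse of the second. It too moves points by at most $\varepsilon+\delta$. Its action on the time coordinate shows that $d_{J_2}(f,g)\le\varepsilon+\delta$. ∎

**Lemma 2.3.** Fix $x\ne0$. Almost surely, $x$ is good for $W$. If $\alpha\le1$, then almost surely $x$ is not in the closure of $W([0,T])$.

*Proof.* For $t>0$, $W(t)$ has a density. Hence the level set is almost surely null and contains neither $0$ nor $T$. Let $\nu$ be the Lévy measure of $W$. By the compensation formula, the expected number of jumps starting or ending at $x$ is
$$\int_0^T\!\!\int\mathbb P\big(W(t)\in\{x,x-y\}\big)\,\nu(dy)\,dt=0.$$
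If $x$ were the value at a local extremum in $(0,T)$, it would equal the supremum or infimum of $W$ over a rational interval $[s,s']$ with $s>0$. Each such supremum or infimum is $W(s)$ plus an independent variable, so it has no atoms. Thus $x$ is good.

Now let $\alpha\le1$. The characteristic exponent $\Psi$ of $W$ satisfies $\operatorname{Re}\Psi(v)=c|v|^\alpha$ with $c>0$, and $|\Psi(v)|\le C|v|^\alpha$. Therefore $\int\operatorname{Re}\frac1{1+\Psi(v)}\,dv=\infty$. By Kesten's criterion [3, §II.5], this divergence implies that Lebesgue-almost every point is hit with probability zero. By scaling, the probability of hitting $x\neq0$ depends only on the sign of $x$. So it is zero.

Let $\tau_j=\inf\{t:|W(t)-x|<1/j\}$. If $x$ is in the closure of $W([0,T])$, then $\tau_j\uparrow\tau\le T$ and $W(\tau_j)\to x$. Quasi-left-continuity gives $W(\tau)=x$ almost surely on this event. So the event is null. ∎

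Since $\operatorname{Disc}(z)$ is countable, the three lemmas give the following.

**Proposition 2.4.** Let $z_n\to z\in\mathcal M_0$ be deterministic media. Almost surely, $Y^n\to z\circ W$ in $d_{J_2}$, in the sense of closed graphs, and in every $L^p[0,T]$ with $p<\infty$. If $\alpha\le1$, the conclusions of Lemma 2.1(a) also hold almost surely, with $w_n=W^n$ and $w=W$.

**Proof of Theorem 1.** Use the product coupling and condition on the media. Since $Z\in\mathcal M_0$ almost surely, Proposition 2.4 gives the three convergences in (b). Applied for all integers $T$, it gives (a). For fixed $t$, almost surely $W$ is continuous at $t$ and $W(t)\notin\operatorname{Disc}(Z)$. So (2) gives $Y^n(t)\to Z(W(t))$.

For (c), we use the standard properties of local time recalled at the start of Section 3. The function $L(T/2,\cdot)$ is positive on some interval, and $\operatorname{Disc}(Z)$ is countable and dense. So $W$ hits some $x\in\operatorname{Disc}(Z)$ before time $T$.

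For $\alpha>1$, both $\mathbb P(W(t)>0)$ and $\mathbb P(W(t)<0)$ are positive and independent of $t$. By the strong Markov property and Blumenthal's law, $W$ visits both sides of $x$ immediately after the first hitting time $\tau$ of $x$. By right-continuity it does so on intervals. Hence, in every right neighbourhood of $\tau$, both $\{Z\circ W\ge Z(x)\}$ and $\{Z\circ W\le Z(x-)\}$ have positive measure. This rules out a.e. equality with a càdlàg function.

Convergence in any of the four Skorokhod topologies implies uniform boundedness and convergence at interior continuity points of the limit. So the natural map $D[0,T]\to L^1[0,T]$ is continuous for each of them. Its image is Borel by the Lusin–Souslin theorem, applied to the paths that are left-continuous at $T$. If a subsequence of $Y^n$ converged in law in $D[0,T]$, its limit law in $L^1$ would be carried by this image. By (b), that law is the law of $Z\circ W$, which gives the image mass zero. ∎

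*Remark.* Lemmas 2.1(b) and 2.2 also apply to $w(t)=\mu t$ with $a_n=n$. Hence the $J_2$ limit for flights with drift [15, Theorem 2.2] needs only $\mathbb E|\xi_1|<\infty$ and $\mu=\mathbb E\xi_1\ne0$.

## 3. The clock for α > 1

In Sections 3 and 4 we assume $\alpha>1$, so $r_n=n/a_n\to\infty$. We use these standard facts [3, Chapter V; 8].

* The occupation density $L(t,x)$ of $W$ is jointly continuous, and has compact support in $x$.
* For each $x$, almost surely $dL(\cdot,x)$ is carried by $\{t:W(t)=x\}$, and $L(\infty,x)=\infty$.
* Almost surely $L(t,0)>0$ for all $t>0$.
* The field $L(ct,c^{1/\alpha}x)$ has the same law as $c^{1-1/\alpha}L(t,x)$.

Following [5, 12], we express the clock through crossing numbers. Let $\psi$ be either of the functions
$$\psi_{\rm cr}(y,y')=\mathbf 1\{y\wedge y'<0\le y\vee y'\},\qquad\psi_{\rm vis}(y,y')=\mathbf 1\{y'=0\}.$$
Put $c(y)=\mathbb E\psi(y,y+\xi_1)$ and $M=\sum_{y\in\mathbb Z}c(y)$. Then $M=m$ for $\psi_{\rm cr}$ and $M=1$ for $\psi_{\rm vis}$. Define
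$$\ell^n(t,k)=\frac1{r_n}\sum_{i=1}^{\lfloor nt\rfloor}\psi(S_{i-1}-k,S_i-k).$$
We write $\ell^n_{\rm cr}$ or $\ell^n_{\rm vis}$ when the choice matters. In this notation,
$$A^n(t)=\int\ell^n_{\rm cr}(t,a_nx)\,dz_n(x).$$

Limit theorems for such additive functionals are classical [7]. We prove the form we need, which allows integration against singular measures and requires no extra moments.

**Lemma 3.1.** Let $\mu_n$ be deterministic locally finite measures on $a_n^{-1}\mathbb Z$ that converge vaguely to a locally finite measure $\mu$. Then
$$\int\ell^n(t,a_nx)\,\mu_n(dx)\longrightarrow M\int L(t,x)\,\mu(dx)$$
in probability, locally uniformly in $t$.

*Proof.* **Step 1: Green functions.** Let $p_s$ be the density of $W(s)$, and set
$$G_n(t,k)=\frac1{r_n}\sum_{0\le i<\lfloor nt\rfloor}\mathbb P(S_i=k),\qquad G(t,x)=\int_0^tp_s(x)\,ds.$$
Let $T$ be arbitrary. We have $p_s\le Cs^{-1/\alpha}$, and $p_s(x)$ is uniformly continuous on $[\delta,T]\times\mathbb R$ for each $\delta>0$. So $G$ is bounded and uniformly continuous on $[0,T]\times\mathbb R$. We claim that
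$$\sup_{t\le T,\ k\in\mathbb Z}|G_n(t,k)-G(t,k/a_n)|\to0.\tag{3}$$

Let $d$ be the span of $\xi_1$, so that $\xi_1\in j_0+d\mathbb Z$ with $\gcd(j_0,d)=1$. Gnedenko's local limit theorem [11, Theorem 4.2.1] states that, uniformly in $k$ as $i\to\infty$,
$$a_i\,\mathbb P(S_i=k)=d\,\mathbf 1\{k\equiv ij_0\ (\mathrm{mod}\ d)\}\,p_1(k/a_i)+o(1).$$
In particular $\mathbb P(S_i=k)\le C/a_i$. By Karamata's theorem, the terms with $i\le\delta n$ contribute at most $C\delta^{1-1/\alpha}+o(1)$ to $G_n$.

For $\delta n\le i\le Tn$, regular variation gives, uniformly in $i$ and $k$,
$$a_n\mathbb P(S_i=k)=d\,\mathbf 1\{k\equiv ij_0\ (\mathrm{mod}\ d)\}\,p_{i/n}(k/a_n)+o(1).$$
The congruence holds for exactly one of any $d$ consecutive values of $i$. So these terms form a Riemann sum of mesh $d/n$. Letting $n\to\infty$ and then $\delta\to0$ proves (3).

**Step 2: a second-moment bound.** Let $\varphi_\varepsilon(x)=\varepsilon^{-1}(1-|x|/\varepsilon)^+$ and
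$$L^{n,\varepsilon}(t,x)=\frac1n\sum_{i=1}^{\lfloor nt\rfloor}\varphi_\varepsilon(S_{i-1}/a_n-x).$$
Then
$$\mathbb E\ell^n(t,k)=\sum_yc(y)G_n(t,k+y),\qquad \mathbb EL^{n,\varepsilon}(t,k/a_n)=\frac1{a_n}\sum_y\varphi_\varepsilon(y/a_n)G_n(t,k+y).$$
Define
$$\eta_{n,\varepsilon}=\sup_{t\le T,\,k}\big|\mathbb E[\ell^n(t,k)-ML^{n,\varepsilon}(t,k/a_n)]\big|.$$
By (3), the summability of $c$ and the uniform continuity of $G$, we have $\lim_{\varepsilon\to0}\limsup_n\eta_{n,\varepsilon}=0$.

Write $\ell^n(t,k)-ML^{n,\varepsilon}(t,k/a_n)=\sum_{i\le nt}D_i$, term by term. Then $|D_i|\le1/r_n+M/(n\varepsilon)$. Also $\sum_i\mathbb E|D_i|\le2M\sup G+o(1)$, uniformly in $k$. The Markov property and translation invariance give
$$\Big|\mathbb E\Big[\sum_{i<j\le nt}D_j\,\Big|\,S_0,\dots,S_i\Big]\Big|\le\eta_{n,\varepsilon}.$$
Expanding the square yields
$$\mathbb E\Big(\sum_iD_i\Big)^2\le\Big(\frac1{r_n}+\frac M{n\varepsilon}+2\eta_{n,\varepsilon}\Big)\sum_i\mathbb E|D_i|.$$
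Therefore
$$\lim_{\varepsilon\to0}\limsup_n\sup_k\mathbb E\big|\ell^n(t,k)-ML^{n,\varepsilon}(t,k/a_n)\big|^2=0.\tag{4}$$

**Step 3: integration.** Fix $t$. On the event that $W^n$ and $W$ stay in $[-R,R]$ up to time $t$, both sides in the lemma depend only on the restrictions of the measures to $[-R,R]$. This event has probability arbitrarily close to one for large $R$. Multiplying by a continuous cutoff, we may thus assume that the measures have a common compact support and that $\mu_n\to\mu$ weakly.

By (4), replacing $\ell^n(t,a_nx)$ by $ML^{n,\varepsilon}(t,x)$ in the integral causes an $L^2$ error that vanishes as $n\to\infty$ and then $\varepsilon\to0$.

Since $W^n\to W$ in $L^1[0,t]$ and $\varphi_\varepsilon$ is Lipschitz, $L^{n,\varepsilon}(t,\cdot)$ converges uniformly to $\varphi_\varepsilon*L(t,\cdot)$, almost surely. This function in turn converges uniformly to $L(t,\cdot)$ as $\varepsilon\to0$. We obtain convergence in probability for fixed $t$.

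Both sides are nondecreasing in $t$ and the limit is continuous. So the convergence is locally uniform. ∎

## 4. The walk for α > 1

Fix deterministic media $z_n\to z$ such that $\operatorname{Disc}(z)$ is dense in $\mathbb R$. Put $A(t)=m\int L(t,x)\,dz(x)$. This function is continuous and tends to infinity. It is strictly increasing, because for $s<t$ the function $L(t,\cdot)-L(s,\cdot)$ is positive on some interval. By Lemma 3.1,
$$A^n\to A\quad\text{locally uniformly, in probability.}\tag{5}$$

Let $V=W\circ A^{-1}$. By Fubini's theorem, almost surely $dL(\cdot,x)$ is carried by $\{W=x\}$ for $dz$-almost every $x$. Hence, for every bounded Borel function $\chi$,
$$m\int L(t,x)\chi(x)\,dz(x)=\int_0^t\chi(W(s))\,dA(s)=\int_0^{A(t)}\chi(V(v))\,dv.\tag{6}$$
For bounded continuous $f$, define its average over the gap at $x$ by
$$\bar f(x)=\int_0^1f\big(z(x-)+s\,\Delta z(x)\big)\,ds.$$

**Proposition 4.1.** For $0<u_1<\dots<u_q$ and bounded Lipschitz functions $f_1,\dots,f_q$,
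$$\mathbb E\prod_jf_j(X^n(u_j))\longrightarrow\mathbb E\prod_j\bar f_j(V(u_j)).$$

We first prove a time-averaged version. We then remove the averaging by a renewal argument.

### 4.1 Time averages

**Lemma 4.2.** Let $f$ be bounded and continuous, and let $u>0$. Then, in probability:

(a) $\int_0^uf(X^n(v))\,dv\to\int_0^u\bar f(V(v))\,dv$ as $n\to\infty$;

(b) $\varepsilon^{-1}\int_u^{u+\varepsilon}\bar f(V(v))\,dv\to\bar f(V(u))$ as $\varepsilon\downarrow0$.

*Proof.* (a) We may assume $f\ge0$. Let $F(y)=\int_0^yf$. Since $X^n$ crosses each gap at speed $r_n$,
$$\int_0^{A^n(t)}f(X^n(v))\,dv=\int\ell^n_{\rm cr}(t,a_nx)\,d(F\circ z_n)(x).$$
The measures $d(F\circ z_n)$ converge vaguely to $d(F\circ z)$. By the chain rule for Stieltjes measures, $d(F\circ z)=\bar f\,dz$. Lemma 3.1 and (6) show that the right side converges to $\int_0^{A(t)}\bar f(V(v))\,dv$, locally uniformly in probability. Now take $t=A^{-1}(u)$ and use (5).

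(b) The path $V$ is right-continuous, and $\bar f$ is continuous at every point outside $\operatorname{Disc}(z)$. This proves the claim on the event $\{V(u)\notin\operatorname{Disc}(z)\}$. Since $\operatorname{Disc}(z)$ is countable, it remains to work on $\{V(u)=x\}$ for a fixed $x\in\operatorname{Disc}(z)$.

The time $A^{-1}(u)$ is a finite stopping time. Let $W'$ be the increment process of $W$ after it, with local time $L'$. Fix $C>0$, and define $t_\varepsilon$ by $t_\varepsilon^{1-1/\alpha}=C\varepsilon$. By scaling, the event $\{m\,\Delta z(x)L'(t_\varepsilon,0)>\varepsilon\}$ has a probability that does not depend on $\varepsilon$ and tends to one as $C\to\infty$. On this event, (6) gives
$$\operatorname{Leb}\{v\in[u,u+\varepsilon]:V(v)\ne x\}\le m\sup_yL'(t_\varepsilon,y)\cdot dz\Big(\Big\{y:0<|y-x|\le\sup_{[0,t_\varepsilon]}|W'|\Big\}\Big).$$
The variable $\sup_yL'(t_\varepsilon,y)$ has the law of $C\varepsilon\sup_yL(1,y)$. The last factor tends to zero almost surely. So the right side is $o(\varepsilon)$ in probability. Letting $C\to\infty$ finishes the proof. ∎

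### 4.2 Returns to a large gap

Let $x\in\operatorname{Disc}(z)$. By $J_1$ convergence, there are integers $k_n=k_n(x)$ with
$$k_n/a_n\to x,\qquad h_n:=g_n(k_n)\to\Delta z(x).$$
Start the underlying walk at $k_n$. Let $e_1,e_2,\dots$ be the distances travelled by $X^n$ during the successive excursions of $S$ from $k_n$. They are i.i.d. Put $R_i=e_1+\dots+e_i$, with $R_0=0$, and define the overshoot
$$O_n(s)=\min\{R_i-r_ns:\ R_i\ge r_ns\}.$$
Thus $X^n$ starts afresh at time $s+O_n(s)/r_n$.

**Lemma 4.3.** There is a function $\kappa$, depending only on the law of $\xi_1$, with $\kappa(K)\to0$ as $K\to\infty$, such that for every $x\in\operatorname{Disc}(z)$ and every integer $K\ge1$,
$$\lim_{\varepsilon\to0}\limsup_n\sup_{0\le s\le\varepsilon}\mathbb P\big(O_n(s)>Kh_n\big)\le\kappa(K).$$

*Proof.* Let $N_k$ be the number of crossings of the bond $(k_n+k-1,k_n+k)$ during the first excursion. Then $e_1=\sum_kg_n(k_n+k)N_k$, and the law of $(N_k)$ depends only on that of $\xi_1$.

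The walk $S$ is irreducible and recurrent, and counting measure is invariant for it. So an excursion visits each site once on average, and $\mathbb EN_k=m$ for all $k$. In particular $\theta:=\mathbb P(N_0\ge1)>0$.

Since $\mathbb P(e_1\ge h_n)\ge\theta$, the expected number of indices $i$ with $R_i$ in a given half-open interval of length $h_n$ is at most $1/\theta$.

Suppose $O_n(s)>Kh_n$. The last $R_i<r_ns$ lies in $[r_ns-(j+1)h_n,\ r_ns-jh_n)$ for some integer $0\le j\le r_ns/h_n$, and then $e_{i+1}>(j+K)h_n$. As $e_{i+1}$ is independent of $R_i$, for $s\le\varepsilon$ we get
$$\mathbb P(O_n(s)>Kh_n)\le\frac1\theta\sum_{0\le j\le r_n\varepsilon/h_n}\mathbb P\big(e_1>(j+K)h_n\big).\tag{7}$$

Fix $\delta>0$. Let $B_n$ be the event that the first excursion goes farther than $\delta a_n$ from $k_n$. Outside $B_n$ we have $e_1=h_nN_0+e'$, where
$$e'=\sum_{0<|k|\le\delta a_n}g_n(k_n+k)N_k.$$
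So $e_1>(j+K)h_n$ implies that $B_n$ occurs, or $2N_0>j+K$, or $2e'/h_n>j+K$. The sum in (7) is therefore at most
$$\Big(1+\frac{r_n\varepsilon}{h_n}\Big)\mathbb P(B_n)+\mathbb E(2N_0-K)^++\frac{2\,\mathbb Ee'}{h_n}.\tag{8}$$

Since $\mathbb EN_k=m$ and $h_n\to\Delta z(x)$,
$$\limsup_n\mathbb Ee'\le m\,dz\big([x-2\delta,x+2\delta]\setminus\{x\}\big).$$
The right side tends to zero with $\delta$.

To bound $\mathbb P(B_n)$, start the walk at $0$. The number of its visits to $0$ before leaving $[-\delta a_n,\delta a_n]$ is geometric with mean $1/\mathbb P(B_n)$. On the event $\{\sup_{[0,t]}|W^n|<\delta\}$, this number is at least $r_n\ell^n_{\rm vis}(t,0)$. Lemma 3.1, with $\mu_n$ the unit mass at $0$, and Fatou's lemma give, for small $t>0$,
$$\liminf_n\frac1{r_n\mathbb P(B_n)}\ge\mathbb E\Big[L(t,0);\ \sup_{[0,t]}|W|<\delta\Big]>0.$$
Thus $\mathbb P(B_n)\le C_\delta/r_n$.

In (8), let $n\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. The lemma follows with $\kappa(K)=\theta^{-1}\mathbb E(2N_0-K)^+$. ∎

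### 4.3 Equicontinuity of the laws in time

**Lemma 4.4.** Let $f:\mathbb R^q\to\mathbb R$ be bounded and Lipschitz, and put $\Phi_n(v)=\mathbb Ef(X^n(v_1),\dots,X^n(v_q))$. For $0<u_1<\dots<u_q$,
$$\lim_{\varepsilon\to0}\limsup_n\sup_{|v-u|_\infty\le\varepsilon}|\Phi_n(v)-\Phi_n(u)|=0.$$

*Proof.* Assume that $|f|\le1$ and that $f$ is 1-Lipschitz for the maximum norm. Let $u_0=0$ and $\gamma=\frac14\min_j(u_j-u_{j-1})$. Let $\mathbf 1_j$ be the vector with zeros before coordinate $j$ and ones from coordinate $j$ on.

If $|v-u|_\infty\le\varepsilon$, we can pass from $u$ to $v$ by successively adding multiples of $\mathbf 1_1,\dots,\mathbf 1_q$. The coefficients have absolute value at most $2\varepsilon$, and the intermediate vectors stay within $\varepsilon$ of $u$. A negative shift is a positive shift read backwards. It therefore suffices to show, for each $j$, that
$$\lim_{\varepsilon\to0}\limsup_n\sup_{|v-u|_\infty\le\gamma,\ 0\le s\le\varepsilon}|\Phi_n(v+s\mathbf 1_j)-\Phi_n(v)|=0.\tag{9}$$
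Put $c_1=u_{j-1}+\gamma$ and $c_2=u_j-\gamma$, and fix $\eta>0$.

**Step 1: the walk reaches a small macroscopic gap between times $c_1$ and $c_2$.** Fix $c_1<c_1'<c_2'<c_2$, and let $t_i=A^{-1}(c_i')$. The function $L(t_2,\cdot)-L(t_1,\cdot)$ is positive on some bounded interval. That interval contains infinitely many jumps of $z$, with summable sizes. So it contains a jump of size less than $\eta$.

Hence there is a deterministic finite set $\Lambda\subset\{x:0<\Delta z(x)<\eta\}$ with
$$\mathbb P\big(L(t_2,x)>L(t_1,x)\text{ for some }x\in\Lambda\big)\ge1-\eta.$$
Let $\sigma$ be the first index $i$ such that $A^n(i/n)>c_1$ and $S_i\in\{k_n(x):x\in\Lambda\}$. It is a stopping time, finite by recurrence. Put $\tau=A^n(\sigma/n)$ and $H_n=\{\tau<c_2\}$. Apply Lemma 3.1 to $\ell^n_{\rm vis}$ and the unit masses at $k_n(x)/a_n$, for $x\in\Lambda$. Together with (5), this gives $\liminf_n\mathbb P(H_n)\ge1-\eta$.

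**Step 2: shifting the future.** Condition on $S_0,\dots,S_\sigma$. Then $\widetilde X(t)=X^n(\tau+t)$ is the walk started from the site $S_\sigma$. Let $O_n(s)$ be its overshoot, and put
$$\widehat X(t)=\widetilde X\big(s+O_n(s)/r_n+t\big).$$
By the strong Markov property, $\widehat X$ has the same conditional law as $\widetilde X$. Since the speed is $r_n$,
$$\sup_{t\ge0}|\widehat X(t)-\widetilde X(s+t)|\le O_n(s).$$
On $H_n$ we have $v_i\le\tau$ for $i<j$, so those coordinates are determined by the conditioning. We also have $v_i>\tau$ for $i\ge j$. For these $i$, replace $\widetilde X(s+v_i-\tau)$ by $\widehat X(v_i-\tau)$. This gives
$$|\Phi_n(v+s\mathbf 1_j)-\Phi_n(v)|\le2\,\mathbb P(H_n^c)+\max_{x\in\Lambda}\mathbb E_{k_n(x)}\big[2\wedge O_n(s)\big],$$
where the subscript is the starting site.

By Lemma 4.3, the left side of (9) is at most $2\eta+K\eta+2\kappa(K)$. The function $\kappa$ does not depend on $\Lambda$. We may therefore let $\eta\to0$ and then $K\to\infty$. ∎

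**Proof of Proposition 4.1.** Take $f(y)=\prod_jf_j(y_j)$. The average of $\Phi_n$ over the box $\prod_j[u_j,u_j+\varepsilon]$ is
$$\mathbb E\prod_j\frac1\varepsilon\int_{u_j}^{u_j+\varepsilon}f_j(X^n(v))\,dv.$$
By Lemma 4.2 and bounded convergence, this tends to $\mathbb E\prod_j\bar f_j(V(u_j))$ as $n\to\infty$ and then $\varepsilon\to0$. By Lemma 4.4, its difference from $\Phi_n(u)$ vanishes in the same iterated limit. ∎

**Proof of Theorem 2(a).** Almost surely $\operatorname{Disc}(Z)$ is dense. Use the product coupling and condition on the media. Then (5) gives the joint convergence of the clock.

Proposition 4.1 gives convergence of the conditional characteristic functions of $(X^n(u_j))_j$ to those of $(\mathcal X(u_j))_j$ given $Z$. Integrating over the media gives annealed convergence.

For the last assertion, apply (6) with $z=Z$ and $\chi=\mathbf 1_{\mathbb R\setminus\operatorname{Disc}(Z)}$. Since $dZ$ is purely atomic, almost surely $V(u)\in\operatorname{Disc}(Z)$ for almost every $u$.

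For $c>0$, the pair $\big(c^{-1/\alpha}W(c\,\cdot),\,c^{-1/(\alpha\beta)}Z(c^{1/\alpha}\cdot)\big)$ has the law of $(W,Z)$. Its clock is $c^{-(1-1/\alpha+1/(\alpha\beta))}A(c\,\cdot)$. Hence $\mathbb P(V(u)\in\operatorname{Disc}(Z))$ does not depend on $u>0$, and so it equals one. ∎

## 5. The walk for α < 1

**Proof of Theorem 2(b).** Use the product coupling, and write $\mathcal Y=Z\circ W$. By Proposition 2.4, there are time changes $\lambda_n$ of $[0,T]$ such that $W^n\circ\lambda_n\to W$ and $Y^n\circ\lambda_n\to\mathcal Y$ uniformly, almost surely.

Let $A^{n,\varepsilon}$ be the part of the sum $A^n$ coming from times at which $|\Delta W^n|>\varepsilon$. Define $A^\varepsilon$ from $A$ and $W$ in the same way. Almost surely $W$ has no jump of absolute size exactly $\varepsilon$. So for large $n$, the jumps of $W^n\circ\lambda_n$ and of $W$ that exceed $\varepsilon$ occur at the same finitely many times. Therefore
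$$A^{n,\varepsilon}\circ\lambda_n\to A^\varepsilon\quad\text{uniformly on }[0,T],\text{ almost surely.}\tag{10}$$

We now bound the contribution of the small jumps. Consider the event that $\sup_{[0,T]}|W^n|\le R$ and $\zeta_k\le Kb_n$ for all $|k|\le Ra_n$. Choosing $R$ and then $K$ large makes its probability arbitrarily close to one, for all large $n$.

On this event, $A^n(T)-A^{n,\varepsilon}(T)$ is unchanged if each $\zeta_k$ is replaced by $\zeta_k\wedge Kb_n$. By independence, the truncated sum has expectation at most
$$T\cdot\frac{n\,\mathbb E[|\xi_1|;\,|\xi_1|\le\varepsilon a_n]}{a_n}\cdot a_n\mathbb E\Big[\frac{\zeta_1}{b_n}\wedge K\Big].$$
By Karamata's theorem, the upper limit of this is at most $CT\varepsilon^{1-\alpha}K^{1-\beta}$. Hence, for every $\eta>0$,
$$\lim_{\varepsilon\to0}\limsup_n\mathbb P\big(A^n(T)-A^{n,\varepsilon}(T)>\eta\big)=0.\tag{11}$$

For $\varepsilon'<\varepsilon$, (10) shows that $\mathbb P(A^{\varepsilon'}(T)-A^\varepsilon(T)>\eta)$ is at most the upper limit over $n$ in (11). Let $\varepsilon'\downarrow0$ and then $\varepsilon\downarrow0$. This shows that $A(T)<\infty$ almost surely. Then (10) and (11) give $A^n\circ\lambda_n\to A$ uniformly, in probability.

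Every subsequence has a further subsequence along which this convergence is almost sure, for all integers $T$. Work along such a subsequence.

The function $A$ is strictly increasing, because $Z$ is strictly increasing and the jump times of $W$ are dense. The inequality $A^n\ge|Y^n|$ gives $A\ge|\mathcal Y|$, so $A$ is unbounded. Thus the intervals $[A(t-),A(t)]$ partition $[0,\infty)$, and $\mathcal X$ is well defined.

The $X^n$ are 1-Lipschitz and start at $0$, so they are relatively compact in $C[0,\infty)$. Let $X^*$ be a limit point. From $X^n\circ A^n=Y^n$ we get $X^*(A(t))=\mathcal Y(t)$, and hence $X^*(A(t-))=\mathcal Y(t-)$. Since $X^*$ is 1-Lipschitz and $|\Delta\mathcal Y(t)|=\Delta A(t)$, it is linear on $[A(t-),A(t)]$. So $X^*=\mathcal X$. It follows that $X^n\to\mathcal X$ locally uniformly, in probability. ∎

## 6. Quenched behaviour

The next lemma uses the standard covariance method of almost sure limit theory; see, for example, [2].

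**Lemma 6.1.** For almost every $\omega$, the measures $\frac1{\log N}\sum_{n\le N}\frac1n\delta_{Z^n}$ converge weakly on $\mathcal M$ to the law of $Z$, and every $z\in\mathcal M_0$ is a subsequential limit of $(Z^n)$.

*Proof.* Metrise the separable space $\mathcal M$ by
$$\rho(z,z')=\int_0^\infty e^{-R}\big(1\wedge d_R(z,z')\big)\,dR,$$
where $d_R$ is the $J_1$ distance on $[-R,R]$. Note that $d_R$ is bounded by the uniform distance on $[-R,R]$. Let $\Theta:\mathcal M\to\mathbb R$ be bounded and Lipschitz.

For $j\le n$, put $r=\sqrt{a_ja_n}$. Form $\check Z^j$ from $Z^j$ by setting $\zeta_k=0$ for $|k|>r$. Form $\hat Z^n$ from $Z^n$ by setting $\zeta_k=0$ for $|k|\le r$. These two functions are independent. The first agrees with $Z^j$ on $[-r/a_j,r/a_j]$, so
$$\rho(Z^j,\check Z^j)\le e^{-r/a_j}\le\sqrt{a_j/a_n}.$$
By Karamata's theorem,
$$\mathbb E\rho(Z^n,\hat Z^n)\le(2r+1)\,\mathbb E[1\wedge(\zeta_1/b_n)]\le C\sqrt{a_j/a_n}.$$
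Since $1/\alpha\ge1/2$, Potter's bounds now give
$$|\operatorname{Cov}(\Theta(Z^j),\Theta(Z^n))|\le C(j/n)^{1/5}.$$

It follows that $\frac1{\log N}\sum_{n\le N}\Theta(Z^n)/n$ has variance $O(1/\log N)$. Its mean tends to $\mathbb E\Theta(Z)$. Chebyshev's inequality and the Borel–Cantelli lemma give almost sure convergence along $N_k=\lceil e^{k^2}\rceil$. Since $\Theta$ is bounded and $\log N_{k+1}/\log N_k\to1$, the whole sequence converges. Applying this to a countable convergence-determining family of functions $\Theta$ proves the first assertion.

By the portmanteau theorem, every neighbourhood of a point in the support of the law of $Z$ then contains $Z^n$ for infinitely many $n$. It remains to show that this support contains $\mathcal M_0$.

Any $z\in\mathcal M_0$ is the uniform limit, as $\varepsilon\to0$, of the step functions $\varepsilon\lfloor z/\varepsilon+1/2\rfloor$. Each of these has locally finitely many jumps, and none at $0$. Fix one of them, and a large $R$ such that it has no jump at $\pm R$.

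By the Poisson description of $Z$, the following event has positive probability for every prescribed tolerance. In $[-R,R]$, the process $Z$ has one jump close in position and size to each jump of the step function, and its other jumps have a small sum. So the step function lies in the support. The support is closed, so it contains $z$. ∎

**Proof of Theorem 3.** Proposition 2.4 gives the following deterministic implication, along any sequence $n\to\infty$:
$$Z^n\to z\in\mathcal M_0\quad\Longrightarrow\quad Q_n^\omega\to Q^z.\tag{12}$$
Here $Q_n^\omega$ is regarded as a function of $n$ and $Z^n$.

(a) Apply (12) on the space where $Z^n\to Z$ almost surely.

(b) Fix $\omega$ as in Lemma 6.1. Let $I_N$ be a random index in $\{1,\dots,N\}$ that takes the value $n$ with probability proportional to $1/n$. Then $(Z^{I_N},1/I_N)\Rightarrow(Z,0)$. Realise this convergence almost surely by Skorokhod representation, and apply (12). We obtain $Q^\omega_{I_N}\Rightarrow Q^Z$, which is (b).

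(c) Combine (12) with the second assertion of Lemma 6.1.

(d) By Lemma 6.1 and (2), for each continuous $z\in\mathcal M$ there is a subsequence along which the law of $Y_n/b_n$ given $\omega$ converges to that of $z(W(1))$. The choice $z(x)=x$ gives a law without atoms. The choice $z(x)=(x\wedge1)\vee(-1)$ gives a nondegenerate law with an atom, because the support of $W(1)$ is $\mathbb R$ or a half-line with endpoint $0$.

Suppose that $(Y_n-c_n)/d_n$ had a nondegenerate limit law. By the convergence of types theorem, each of these two laws would be an image of that limit under an invertible affine map. This is impossible, since one has an atom and the other has none.

Finally, for $\alpha>1$, Proposition 4.1 gives the analogue of (12) for the law of $(X^n(u_j))_j$ whenever $\operatorname{Disc}(z)$ is dense. This holds almost surely for $z=Z$. So the proofs of (a) and (b) apply to the walk as well. ∎
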